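# THE DEGREE OF THE GAUSS MAP FOR SPECIAL PRYM THETA-DIVISORS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The degree of the Gauss map measures how singular the theta divisor of a principally polarized abelian variety is. In dimension $p$ it equals $p!$ when the divisor is smooth, and it can only drop under specialization, so it stratifies the moduli space ([CGS], [CK]). It is hard to compute once the singular locus has positive dimension.

Let $C$ be a smooth curve of genus $g\ge 3$, and let $\pi:\tilde C\to C$ be the étale double covering given by a point $\eta$ of order two. Let $(P,\Xi)$ be its Prym variety and $\gamma:\Xi\dashrightarrow|\omega_C\otimes\eta|$ the Gauss map. Verra [V] proved that for a *general* covering
$$\deg\gamma=v(g):=D(g)+2^{g-3},$$
where $D(g)$ is the degree of the locus of quadrics of rank at most three in $\mathbf P^{g-1}$. In terms of Catalan numbers, $D(g)=2^{g-3}\operatorname{Cat}(g-2)$; see section 6. Among special coverings, the degree is known when $P$ is a Jacobian and in various cases with isolated singularities ([CGS]). Podelski [P] computed it when $C$ is bielliptic.

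In this note we determine exactly the coverings for which Verra's formula holds, and we extend the formula to every gonality.

A point $L\in\Xi$ is an *exceptional singularity* if $L\cong\pi^*A(D)$ with $h^0(A)\ge2$ and $D\ge0$. There are none if $C$ is Petri general. More generally, there are none if $C$ is a canonical curve lying on no quadric of rank three.

**THEOREM A.** *For every covering $\pi$ one has $\deg\gamma\le v(g)$, and the inequality is strict if $\Xi$ has an exceptional singularity. If it has none, then*
$$\deg\gamma=\begin{cases}v(g)&\text{if } g\not\equiv2 \pmod 4,\\ v(g)-\nu\operatorname{Cat}(g/2-1)&\text{if } g\equiv2\pmod 4,\end{cases}$$
*where $\nu$ is the number of $L\in P$ with $h^0(L)=g/2+1$, which is finite. For each $g\equiv2\pmod4$, $g\geq 6$, there is a covering of a Petri general curve with $\nu>0$.*

Let $\operatorname{Cat}_{\le l}(n)$ be the number of Dyck paths of length $2n$ and height at most $l$.

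**THEOREM B.** *Let $k\ge4$. If $C$ has gonality at most $k$, then*
$$\deg\gamma\le 2^{g-3}\big(\operatorname{Cat}_{\le2k-4}(g-2)+1\big)=2^{g-3}\left(1+\frac1{k-1}\sum_{l=1}^{2k-3}\sin^2\frac{l\pi}{2k-2}\Big(2\cos\frac{l\pi}{2k-2}\Big)^{2g-4}\right).$$
*If $C$ is general among such curves, equality holds for every $\eta$.*

For $k\ge g/2+1$ this is Verra's number. For $k=4$ it is $3(6^{g-4}+2^{g-4})$. The first values are these.

| $g$ | 7 | 8 | 9 | 10 |
|---|---|---|---|---|
| $k=4$ | 672 | 3936 | 23424 | 140160 |
| $k=5$ | 688 | 4256 | 27456 | 181376 |
| general | 688 | 4256 | 27520 | 183168 |

In gonality two and three, $P$ is a Jacobian or a product of Jacobians. So the generic degree is now known on every gonality stratum. At special points of a stratum which have exceptional singularities, we obtain only the upper bounds.

We now outline the proofs. Both use Verra's theorem and his scheme $X$ of pencils on $\tilde C$ with canonical norm. The degree can drop for two reasons: the extension of $\gamma$ to $X$ may have base points, or $X$ may have extra components.

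Without exceptional singularities only the second can happen. In section 3 we show that an extra component lying over a subvariety $Z\subset P$ of positive dimension would force the class of $Z$ to be non-integral. Hence only Grassmannians over isolated points occur. For $g=6$ these points are the nodes of $\Xi$ studied in [FGSV].

For a $k$-gonal curve we replace $X$, in section 4, by a Quot scheme of isotropic subsheaves of orthogonal bundles on $\mathbf P^1$. There the Gauss map has no base points. In section 5 we add hyperbolic planes to the bundles one at a time, and compute the change in the degree by torus localization. After enough steps we reach $v(g)$.

Several ideas are borrowed. The varieties of divisors used below were studied by Beauville [B] and by Smith and Varley [SV]. The orthogonal bundles go back to Mumford [M1], and Jensen [J] considers them on $\mathbf P^1$. Virtual localization on Quot schemes is due to Marian and Oprea [MO], and to Sinha [S] for isotropic subsheaves of rank two. The line bundles in the last part of Theorem A come from [DL]. We work over $\mathbf C$.

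*Notation.*

- $p=g-1=\dim P$, and $i$ is the involution of $\tilde C$.
- $\xi$ is the class of $\Xi$, and $\tau=2\xi$.
- $x$ is the class of the ample divisor $z+\tilde C^{(n-1)}$ in $\tilde C^{(n)}$.
- $\operatorname{Cat}(n)=\frac1{n+1}\binom{2n}n$ is the degree of the Grassmannian $G(2,n+2)$.
- $[u^r]F$ is the coefficient of $u^r$ in $F$.
- A map which is not dominant has degree zero.

## 2. Gauss map and pencils

As in [M2] we take
$$P=\{L\in \operatorname{Pic}^{2g-2}(\tilde C):\ \operatorname{Nm}L=\omega_C,\ h^0(L)\text{ even}\}.$$
The theta divisor of $\tilde C$ cuts $2\Xi$ on $P$. For even $m$ let $V_m=W^{m-1}_{2g-2}(\tilde C)\cap P$ be the scheme where $h^0\ge m$.

We fix a Poincaré bundle $\mathcal L$ on $\tilde C\times P$ with norm $\omega_C\boxtimes\mathcal O_P$. It is obtained from one which is trivial on $\{z\}\times P$ by twisting with an element of $\operatorname{Pic}^0(P)$. The Prym–Petri map of $L$ is
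$$\mu:\textstyle\bigwedge^2H^0(L)\to H^0(\omega_C\otimes\eta)=T_L^*P,\qquad s\wedge t\mapsto s\,i^*t-t\,i^*s .$$

We use the following local description ([M1], [M2], [W], [DP]).

**(2.1)** *Let $H=H^0(L)$. Near $L$ there is a skew-symmetric map $M:H\otimes\mathcal O_P\to H^*\otimes\mathcal O_P$, vanishing at $L$, whose kernel computes the direct image of $\mathcal L$ after any base change. Its differential at $L$ is $\mu$, up to a nonzero scalar. Such a matrix also exists for a family of coverings.*

Thus $\Xi$ is defined by the Pfaffian of $M$. Its smooth locus $\Xi_{\rm reg}$ is the set where $h^0=2$ and $\mu\ne0$, and there $\gamma(L)=\operatorname{Im}\mu$. If $h^0(L)=m$, the tangent space to $V_m$ at $L$ is $(\operatorname{Im}\mu)^\perp$.

One has $\mu(s\wedge t)=0$ exactly when $s/t$ is $i$-invariant. So $\ker\mu$ contains a nonzero decomposable vector if and only if $L$ is exceptional. The cone of decomposable vectors has dimension $2m-3$, and therefore
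$$2m-3\le\operatorname{rk}\mu\le p\qquad\text{if $L$ is not exceptional and } h^0(L)=m\geq 2. \tag{2.2}$$

Let $X$ be the inverse image of $P$ in $G^1_{2g-2}(\tilde C)$; it is called $X^+$ in [V]. Its points are the pairs $(L,\Gamma)$ with $\Gamma\in G(2,H^0(L))$, and it contains $\Xi_{\rm reg}$ as an open subscheme. By (2.1), it is cut out locally in $P\times G(2,H)$ by the $2m-3$ equations $M|_{\Gamma\wedge H}=0$. So its components have dimension at least $p-1$.

The class $h=c_1(\Gamma^*)$ is ample, because dual Picard bundles are ample ([ACGH], VII.2). Sections of $\det\Gamma^*$ define the rational map
$$\beta:X\dashrightarrow|\omega_C\otimes\eta|,\qquad (L,\Gamma)\mapsto\mu(\textstyle\bigwedge^2\Gamma),$$
which extends $\gamma$. These sections have a common zero if and only if $\Xi$ has an exceptional singularity.

**2.3 LEMMA.** *(i) If $\dim X=p-1$, then $\int_Xh^{p-1}=v(g)$.*

*(ii) One always has $\deg\gamma\le v(g)$. If equality holds, $\Xi$ has no exceptional singularity.*

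*Proof.* Deform $\pi$ over a smooth pointed curve $(T,o)$, with $\pi_t$ general for $t\ne o$. Let $\mathcal X\to T$ be the family of the schemes $X_t$.

For $t\ne o$ there are no exceptional singularities, and $V_m$ is empty or has codimension $\binom m2$ by [W]. Hence $(\Xi_t)_{\rm reg}$ is dense in $X_t$ and $\beta_t$ is a morphism. Verra's theorem gives $\int_{X_t}h^{p-1}=v(g)$.

If $\dim X=p-1$, then $\mathcal X$ is a local complete intersection with equidimensional fibres. So it is flat over $T$, which proves (i).

In general, let $\mathcal X'$ be the closure of $\mathcal X\setminus X$, and let $X^\circ$ be the closure of $\Xi_{\rm reg}$ in $X$. The map $\mathcal X\to T$ is smooth along $\Xi_{\rm reg}$, so $X^\circ\subset\mathcal X'_o$. Therefore
$$\deg\gamma\le\int_{X^\circ}h^{p-1}\le\int_{\mathcal X'_o}h^{p-1}=v(g).$$

Suppose equality holds. Since $h$ is ample, $\mathcal X'_o=X^\circ$ as sets. Moreover $\beta$ has no base point on $X^\circ$, because each connected component of an intersection of ample divisors contributes positively to the intersection number ([F], 12.2).

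It remains to see that $X=X^\circ$ as sets. If not, let $\mathcal X''\subset X\setminus\Xi_{\rm reg}$ be the union of the components of $\mathcal X$ which are not in $\mathcal X'$. The scheme $X$ is connected, as it maps onto $\Xi$ with connected fibres. So $\mathcal X'\cap\mathcal X''$ is not empty. It lies in $X^\circ\setminus\Xi_{\rm reg}$ and has dimension at most $p-2$.

This contradicts Grothendieck's connectedness theorem ([G2], XIII.2.1). By that theorem, a scheme defined by $c$ equations in a smooth variety of dimension $p+c$ is not locally disconnected by a closed subset of dimension less than $p-1$. ∎

## 3. Coverings without exceptional singularities

Assume in this section that $\Xi$ has no exceptional singularity. Let $S$ be the inverse image of $P$ in $\tilde C^{(2g-2)}$, and let $a:S\to P$ be the Abel map.

Locally over $P$, the scheme $S$ is the zero locus in $P\times\mathbf P(H)$ of a section of the bundle $\mathcal Q$ with fibre $(s\wedge H)^*$ at $[s]$. Since $\mu$ is injective on $s\wedge H$, this section is transverse to the zero section. Hence $S$ is smooth of dimension $p$.

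**3.1 LEMMA.** *(i) $a_*x^j=\dfrac{\tau^j}{2\cdot j!}$ for $1\le j\le p$.*

*(ii) For $q\le p-2$, the space $H^q(S,\mathbf Q)$ is spanned by classes $x^l\,a^*\alpha$.*

*Proof.* (i) The excess bundle of the fibre product defining $S$ has rank one. Its dual at $D=\operatorname{div}s$ consists of the differentials on $C$ whose pull-back vanishes on $D$, so it is spanned by $s\,i^*s$. The excess class is therefore $2x$.

By Poincaré's formula, the push-forward of $x^{j-1}$ to $\operatorname{Pic}^{2g-2}(\tilde C)$ restricts to $\tau^j/j!$ on $P$. The excess intersection formula gives $a_*(2x^j)=\tau^j/j!$.

(ii) Choose $N>2g-2$ distinct points $z_l\in\tilde C$. The effective divisors $D$ with $\mathcal O(D-\sum z_l)\in P$ form a projective bundle $Y$ over $P$, of dimension $p+N-1$. In it, $S$ is the intersection of the $N$ ample divisors $\{D\ge z_l\}$.

So $Y\setminus S$ is a union of $N$ affine open sets, and has no cohomology in degree above $\dim Y+N-1$. By duality $H^q(Y,S)=0$ for $q<p$. Hence $H^q(Y)\to H^q(S)$ is onto for $q\le p-2$. ∎

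**3.2 PROPOSITION.** *Let $m\ge4$ be even. If $Z$ is a component of $V_m$ of codimension at most $2m-3$ in $P$, then $Z$ is a point and $p=2m-3$.*

*Proof.* By (2.2) the codimension is exactly $2m-3$. Also, a general $L\in Z$ has $h^0(L)=m$ and is a smooth point of $V_m$. Put $n=m-2$ and suppose $\dim Z\ge1$, that is, $2n\le p-2$.

Let $F\subset S$ be the closure of the $\mathbf P^{n+1}$-bundle over the general points of $Z$. It has codimension $n$. By 3.1(ii),
$$[F]=\sum_{l=0}^nx^l\,a^*\alpha_l,\qquad\alpha_l\in H^{2n-2l}(P,\mathbf Q).$$

To find the number $\alpha_n$, restrict to a general fibre $|L|$ of $F\to Z$. Along it we have an exact sequence
$$0\to N_{F/S}\to N_{Z/P}\otimes\mathcal O\to\mathcal Q\to0,\qquad c(\mathcal Q)=\frac{(1+x)^{n+2}}{1+2x}.$$
The restriction of $[F]$ is $c_n(N_{F/S})$. As $n$ is even,
$$\alpha_n=\binom{2n+1}n-2\binom{2n}{n-1}=\operatorname{Cat}(n).$$

The class $a_*(x^j[F])$ is zero for $1\le j\le n$, and is $[Z]$ for $j=n+1$. Put $b_l=\alpha_l\tau^{l+n+1}$. Applying 3.1(i) and multiplying by $\tau^{n+1-j}$, we get
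$$\sum_l\frac{b_l}{(l+j)!}=0\quad(1\le j\le n),\qquad\sum_l\frac{b_l}{(l+n+1)!}=2[Z].$$

Consider the polynomial $R(j)=\sum_lb_l\,(j+l+1)\cdots(j+n)$. It has degree at most $n$ and vanishes at $1,\dots,n$, so $R(j)=b_0(j-1)\cdots(j-n)$. Evaluating at $j=-n$ and at $j=n+1$ gives
$$b_n=\frac{(2n)!}{n!}\,b_0,\qquad 2(2n+1)!\,[Z]=n!\,b_0 .$$
Since $b_n=\operatorname{Cat}(n)(2\xi)^{2n+1}$, it follows that
$$[Z]=\frac{4^n}{n+1}\cdot\frac{\xi^{2n+1}}{(2n+1)!}.$$
The second factor is an indivisible integral class, and $n+1$ is odd and at least $3$. So $[Z]$ is not integral, a contradiction. ∎

**3.3 THEOREM.** *If $g\not\equiv2\pmod 4$, then $\deg\gamma=v(g)$. Otherwise $\nu$ is finite and $\deg\gamma=v(g)-\nu\operatorname{Cat}(g/2-1)$.*

*Proof.* The fibre of $X\to P$ over a point with $h^0=m$ has dimension $2m-4$. By 3.2, the components of $X$ outside the closure of $\Xi_{\rm reg}$ are therefore the Grassmannians $G(2,H^0(L))$ with $2m-3=p$. This means $m=g/2+1$, which is an even integer only if $g\equiv2\pmod4$. In particular $\nu$ is finite and $\dim X=p-1$.

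On such a Grassmannian $\beta$ is finite. So $\mu$ is injective on the affine tangent space $\Gamma\wedge H$ for general $\Gamma$. By (2.1), $X$ is smooth at $(L,\Gamma)$.

Each Grassmannian thus contributes $\operatorname{Cat}(m-2)$ to $\int_Xh^{p-1}$, and the closure of $\Xi_{\rm reg}$ contributes $\deg\gamma$. Now apply 2.3(i). ∎

**3.4 PROPOSITION.** *For each $g\equiv2\pmod4$, $g\ge6$, there is a covering of a Petri general curve with $\nu>0$.*

*Proof.* Let $C$ be a general curve in the primitive polarization of a standard Nikulin surface of genus $g$ and Picard number $9$. It is Petri general ([KLV], Proposition 2.3).

It has an étale double covering $\tilde C$ on a K3 surface with a symplectic involution $i$. Since $g$ is even, this surface carries a divisor class $B=(\tilde C+e)/2$ with $i^*e=-e$ and $e^2=-4$, and $L=B|_{\tilde C}$ has norm $\omega_C$ ([vGS]; [DL], proof of Theorem 5.5).

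We have $B^2=g-2$, and $B-\tilde C$ is not effective. So Riemann–Roch gives $h^0(L)\ge g/2+1$. The proof of (2.2) does not use parity, and it gives the opposite inequality. As $g/2+1$ is even, $L\in P$. ∎

## 4. $k$-gonal curves and isotropic subsheaves

Let $f:C\to\mathbf P^1$ have degree $k\ge3$. Put $A=f^*\mathcal O(1)$ and $\tilde A=\pi^*A$. The bundles of rank two and degree zero on $\mathbf P^1$ are the $E_j=\mathcal O(j)\oplus\mathcal O(-j)$, $j\ge0$.

**4.1 DEFINITION.** The map $f$ is *good* if every invertible quotient $f^*E_j\to N$ with $H^0(\omega_C\otimes N^{-2})\ne0$ is the pull-back of a quotient of $E_j$.

**4.2 LEMMA.** *A general point $f$ of the Hurwitz space is good.*

*Proof.* We follow the method of Arbarello and Cornalba. A quotient violating the condition has $jk\le\deg N\le g-1$, so such quotients form finitely many families. Suppose that one irreducible family dominates the Hurwitz space, whose dimension is $2g+2k-2$.

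Each quotient defines a map $u:C\to\mathbf P(E_j)$ over $\mathbf P^1$ whose image is not a section. A simply branched $f$ has no intermediate covering, so $u$ is birational onto its image. The normal sheaves of $u$ and $f$ fit in
$$0\to N^{2}\to \mathcal N_u\to \mathcal N_f\to0 .$$

The space $H^0(\mathcal N_f)$ is the tangent space to the Hurwitz space. So at a general point of the family, $H^0(\mathcal N_u)\to H^0(\mathcal N_f)$ is onto. Hence $H^1(\mathcal N_u)\cong H^1(N^2)\ne0$. The line bundle $\mathcal N'=\mathcal N_u/\text{torsion}$ is then special, and $h^0(\mathcal N')\le g$.

For a family of maps birational onto their images, the image curves move in dimension at most $h^0(\mathcal N')$, computed at a general member ([AC], §1). But $u(C)$ determines $f$, so here they move in dimension at least $2g+2k-2$. This is a contradiction. ∎

By an *orthogonal bundle* we mean a bundle on $\mathbf P^1$ with a nondegenerate symmetric form taking values in $\omega_{\mathbf P^1}$. The direct image $\mathcal V$ of $\mathcal L$ on $\mathbf P^1\times P$ is a family of orthogonal bundles of rank $2k$, with form $\langle s,t\rangle=\operatorname{Tr}_{f\pi}(s\,i^*t)$. By [G1], each member is an orthogonal sum of hyperbolic planes:
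$$\mathcal V_L\cong\bigoplus_{l=1}^k\big(\mathcal O(a_l-1)\oplus\mathcal O(-a_l-1)\big),\qquad a_1\ge\dots\ge a_k\ge0,\qquad m=h^0(L)=\sum a_l. \tag{4.3}$$

The formula defining $\mu$ extends it to a map $\mu:H^0(\bigwedge^2\mathcal V_L)\to H^0(\omega_C\otimes\eta)$. We consider the closed cone
$$\mathcal D_L=\{\psi\in H^0(\textstyle\bigwedge^2\mathcal V_L):\ \psi\wedge\psi=0\}.$$

**4.4 LEMMA.** *Let $f$ be good.*

*(i) For $j\ge1$, $h^0(\omega_C\otimes A^{-2j})=\max\{0,\,g-(2k-2)j\}$.*

*(ii) $\ker\mu\cap\mathcal D_L=0$ for all $L\in P$.*

*(iii) If the type (4.3) is constant on an irreducible locally closed set $Z\subset P$, then $\operatorname{codim}Z\ge\dim\mathcal D_L$ for $L\in Z$.*

*Proof.* (i) Suppose the left side is positive. For $\sigma\in H^0(A^{2j})$, the quotient $(1,\sigma):f^*E_j\to A^j$ must be a pull-back. So $h^0(A^{2j})=2j+1$, and Riemann–Roch gives the formula. If the left side is zero, Riemann–Roch gives $g\le(2k-2)j$.

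(ii) A nonzero $\psi\in\mathcal D_L$ is a section of the determinant of a subbundle of rank two. After elementary modifications at the zeros of $\psi$, we can write $\psi=\wedge^2s$ for an injective $s:E_j\to\mathcal V_L$.

If $\mu(\psi)=0$, the adjoint map $f^*E_j\to\pi_*L$ has an invertible image $N$. The norm of $\pi^*N\to L$ is a nonzero section of $\omega_C\otimes N^{-2}$. So $N$ comes from a quotient of $E_j$, and $s$ factors through that quotient. This is impossible, because $s$ is injective.

(iii) The Kodaira–Spencer map $T_LP\to H^1(\mathfrak{so}(\mathcal V_L))$ is induced by multiplication by anti-invariant functions $\varphi$. Since $\langle\varphi s,t\rangle=\operatorname{Tr}_f(\varphi\,\mu(s\wedge t))$, its Serre dual is $\mu$. At a general point of $Z$ it vanishes on $T_LZ$. Hence $\operatorname{codim}Z\ge\operatorname{rk}\mu$, which is at least $\dim\mathcal D_L$ by (ii). ∎

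Let $\mathcal D_{L,j}\subset\mathcal D_L$ be the irreducible cone of all $\wedge^2s$ with $s\in\operatorname{Hom}(E_j,\mathcal V_L)$. Put $e_j=h^0(\mathcal V_L(-j))$. By duality this space of maps has dimension $2e_j+2kj$. The automorphisms of $E_j$ with determinant one act freely on the injective maps and preserve $\wedge^2s$. So, if $\mathcal D_{L,j}\neq0$,
$$\dim\mathcal D_{L,0}\le2m-3,\qquad\dim\mathcal D_{L,j}\le2e_j+(2k-2)j-2\quad(j\ge1). \tag{4.5}$$

Equality holds if $E_j$ embeds as a subbundle, since a general $s$ is then determined by $\wedge^2s$ up to these automorphisms. In particular $\dim\mathcal D_{L,0}=2m-3$ if $a_3\ge1$.

We need a bound on $\dim V_m$. The exact dimension for general $k$-gonal curves was conjectured in [J] and is obtained in the preprint [TA]. The weaker statement below is enough for us, and we prove it by specializing to a trigonal curve.

We use two facts from [ACG], XXI.5–6. First, the space $\mathcal G^1_d$ of pencils over a Kuranishi family is smooth. Second, the pencil given by $f$ and a base divisor $D$ extends along $\kappa\in H^1(T_C)$ if and only if $\kappa$ annihilates $df\cdot H^0(\omega_C\otimes A^{-2}(-D))$. Here $df\in H^0(\omega_C\otimes A^2)$.

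**4.6 LEMMA.** *Let $C$ be general of gonality at most $k$, where $k\ge4$. For every $\eta$ and every even $m\ge4$, all components of $V_m$ have codimension at least $2m-2$.*

*Proof.* The condition is open in moduli, so it is enough to find one curve with a $g^1_4$ satisfying it.

Start from a good $f:C_0\to\mathbf P^1$ of degree three. Let $h^0(L)=m\ge4$, so that $a_1\ge2$. There are two cases.

- If $a_3=0$, take $j=a_1-1$. Then $E_j$ is a subbundle of $\mathcal O(j)\oplus\mathcal O(-1)^2$, and $m\le2a_1-2+e_j$. By (4.5), $\dim\mathcal D_L\ge2m-2$.
- If $a_3\ge1$, then $\dim\mathcal D_{L,0}=2m-3$. By 4.4(ii), $\mu$ has rank at least $2m-3$ already on $\bigwedge^2H^0(L)$.

By 4.4(iii), every component $Z$ of $V_m$ has codimension at least $2m-3$. If equality holds, a general $L\in Z$ has $h^0(L)=m$ and is a smooth point of $V_m$.

Choose one such $L$ in each of these finitely many components, for all $\eta$ and $m$. Since $a_1\ge2$, we can write $L=\tilde A(D)$ with $D\ge0$. Then $\pi_*D$ is the divisor of a section $b$ of $\omega\otimes A^{-2}$. Pick $z\in C_0$ at which none of the quadratic differentials $b\,df$ vanishes, and let $\kappa$ be evaluation at $z$.

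The pencil given by $f$ and the base point $z$ extends along $\kappa$. So there is a family of curves with a $g^1_4$, over a smooth curve $T$, which passes through $C_0$ in the direction $\kappa$.

Suppose that its general member violates the lemma. Then some component of a relative scheme $V_m$ has dimension at least $p-2m+4$ and contains one of the $Z$. At the chosen point $L$, the tangent space to the special fibre has dimension only $p-2m+3$. Hence $L$ extends with all its sections along $\pi^*\kappa$.

In particular the pencil given by $f\pi$ and the base divisor $D$ extends. As $\pi^*b$ vanishes on $D$, we get $\kappa(b\,df)=0$. This contradicts the choice of $z$. ∎

*From now on $k\ge4$, $f$ is general and $\eta$ is arbitrary.* Let $I$ be the closed subscheme of the relative Quot scheme of $\mathcal V$ over $P$ which parametrizes isotropic subsheaves $s:E\hookrightarrow\mathcal V_L$ of rank two and degree zero.

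If $E$ is trivial, isotropy is automatic, also in families, because $H^0(\omega_{\mathbf P^1})=0$. So this open part of $I$ is an open subscheme of $X$, and it contains $\Xi_{\rm reg}$. The class $h$ extends to $I$ as $c_1(E^*)$. By 4.4(ii), $\gamma$ extends to a morphism
$$\hat\beta:I\to|\omega_C\otimes\eta|,\qquad(L,s)\mapsto\mu(\wedge^2s),\qquad c_1(\hat\beta^*\mathcal O(1))=h .$$

**4.7 PROPOSITION.** *The general fibre of $\hat\beta$ is contained in $\Xi_{\rm reg}$.*

*Proof.* The points with $E$ trivial and $h^0(L)=2$ lie in $\Xi_{\rm reg}$. Those with $E$ trivial and $h^0(L)\ge4$ form a set of dimension at most $p-2$, by 4.6.

Now let $E\cong E_j$ with $j\ge1$, and fix the type (4.3). There are finitely many such cases. We claim that the elements $\wedge^2s$, with $s$ injective and isotropic, form a cone of dimension less than $\dim\mathcal D_L$.

Suppose $a_k<j$. Then $\mathcal V_L(j)$ has a non-isotropic section, so a general $s$ is not isotropic. For injective $s$, isotropy is a closed condition on $\wedge^2s$: it says that the associated twisted endomorphism of $\mathcal V_L$ has square zero. The claim follows because $\mathcal D_{L,j}$ is irreducible.

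Suppose $a_k\ge j$. Then $e_j=m-kj$, and (4.5) gives
$$\dim\mathcal D_{L,j}\le2m-2j-2<2m-3=\dim\mathcal D_{L,0}.$$

By the claim and 4.4(iii), each of these parts of $I$ has an image of dimension at most $p-2$. ∎

## 5. Adding hyperbolic planes

Let $\mathcal W$ be a family of orthogonal bundles of rank $2K\geq 8$ over a smooth base $B$. Consider the triples $(b,E,s)$ where $E$ has rank two and degree zero, and $s:E\to\mathcal W_b$ has isotropic image and is injective on $H^0(E)$. Two open parts of their moduli stack are projective over $B$:

- $I(\mathcal W)$, where $s$ is injective;
- $X(\mathcal W)$, where $E$ is trivial.

The maps $s$ are sections of a fibration in complete intersections of three quadrics. So the complex
$$R\Gamma\big[E^*\otimes\mathcal W\to \operatorname{Sym}^2E^*\otimes\omega_{\mathbf P^1}\big]$$
gives an obstruction theory, relative to $B$ and to the smooth stack of bundles $E$ ([We]).

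Its $H^2$ is dual to the kernel of $H^0(\operatorname{Sym}^2E)\to H^0(E\otimes\mathcal W_b)$, that is, to $H^0(\operatorname{Sym}^2\ker s)$. This vanishes, because $\ker s$ is zero or a line bundle of negative degree. So the theory is perfect, with virtual tangent class
$$T_B+R\Gamma(E^*\otimes\mathcal W)-R\Gamma(E^*\otimes E)-R\Gamma(\operatorname{Sym}^2E^*\otimes\omega_{\mathbf P^1}). \tag{5.1}$$

We obtain virtual classes of dimension $\dim B-1$ on $I(\mathcal W)$ and $X(\mathcal W)$. They commute with pull-back along maps of smooth bases ([BF], §7). For $K\ge k$ put
$$\mathcal W_K=\mathcal V\oplus\big(\mathcal O(-1)\oplus\mathcal O(-1)\big)^{K-k},\qquad J_K=\int_{[I(\mathcal W_K)]^{\rm vir}}h^{p-1},$$
where the added summands are hyperbolic planes.

**5.2 LEMMA.** *$J_k=\deg\gamma$, and $J_K=v(g)$ for $K>p+1$.*

*Proof.* The first equality follows from 4.7, since $\Xi_{\rm reg}$ is smooth of the expected dimension.

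For the second, let $\mathfrak B$ be the stack of orthogonal bundles of rank $2K$ with $a_1$ below a fixed large bound. It is a smooth quotient stack with finitely many points, and we use its Chow ring ([EG]). Push forward $h^{p-1}$ against the virtual classes of the two schemes $I$ and $X$ of the universal bundle. This gives two classes in $A^p(\mathfrak B)$.

Where $a_1\le1$, there are no nonzero maps $\mathcal O(j)\to\mathcal W_b$ with $j\ge1$. So over this open set the two schemes coincide, together with their obstruction theories.

A point with $a_1\ge2$ has codimension $h^1(\mathfrak{so}(\mathcal W_b))\ge K-1>p$. Indeed $\mathfrak{so}(\mathcal W_b)$ has the summands $\mathcal O(-a_1-a_l)$ for $2\le l\le K$. Therefore the two classes are equal.

Pull them back to $P$. We have $X(\mathcal W_K)=X$, which has dimension $p-1$ by 4.6. So its virtual class is $[X]$, and 2.3(i) applies. ∎

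For $j\ge1$ put $n=2p-2kj$ and $r=p-(2k-2)j$, and define the scheme
$$S_j=\{D\in\tilde C^{(n)}:\ \tilde A^j(D)\in P\}.$$
It parametrizes the subsheaves $\mathcal O(j)\subset\mathcal V_L$. It is open and closed in the inverse image of $|\omega_C\otimes A^{-2j}|$ under $\tilde C^{(n)}\to C^{(n)}$. By 4.4(i), it has pure dimension $r$ if $r\ge0$, and is empty otherwise. The next formula is a variant of Beauville's computation of the class of a special subvariety ([B]).

**5.3 LEMMA.** *For $0\le e\le r$ one has $\displaystyle\int_{S_j}x^{r-e}\,\frac{\tau^e}{e!}=2^{p-2j-1}\binom pe$.*

*Proof.* The inverse image of the linear system in $\tilde C^n$ is a disjoint union $\hat S\sqcup\hat S'$, where $\hat S$ lies over $S_j$. Applying $i$ to any one factor exchanges the two parts ([M1]). So $S_j$ has degree $2^{n-1}$ over the linear system, whose hyperplane class pulls back to $2x$. This gives $\int_{S_j}x^r=2^{n-1-r}=2^{p-2j-1}$.

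Let $\alpha_l,\alpha'_l$, $1\le l\le p$, be a symplectic basis of the anti-invariant part of $H^1(\tilde C,\mathbf Q)$. On $\hat S$ we have
$$\tau=\sum_{l}\Big(\sum_u\alpha_l^{(u)}\Big)\Big(\sum_u\alpha_l'^{(u)}\Big),\qquad x=\sum_u[\mathrm{pt}]^{(u)},$$
where $u$ indexes the factors of $\tilde C^n$. Expand $x^{r-e}\tau^e/e!$ into monomials.

Since $2r<n$, each monomial misses some factor. So it has the same integral on $\hat S$ and on $\hat S'$. If it has degree one on some factor, applying $i$ to that factor shows that the two integrals are also opposite, hence zero.

Discard these monomials. In the remaining ones, $\alpha_l$ and $\alpha'_l$ always lie on the same factor, and they add up to $\binom pe x^r$. ∎

Put $c_r=[u^r](1-u)^2(1+u)^{2p-2}$, so that $c_r=0$ for $r<0$.

**5.4 PROPOSITION.** *The number $J_K+2^{p-2}\sum_{j\ge1}c_{p-(2K-2)j}$ does not depend on $K\ge k$.*

*Proof.* Put $w=2K-2$. Write $\mathcal W_{K+1}=\mathcal W_K\oplus F_+\oplus F_-$, with $F_\pm\cong\mathcal O(-1)$ isotropic. Let $\mathbf C^*$ act on $F_\pm$ with weights $\mp t$. We apply virtual localization ([GP]) to the projective scheme $I(\mathcal W_{K+1})$.

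*Fixed loci.* The fixed subsheaves are the graded ones. Those contained in $\mathcal W_K$ form $I(\mathcal W_K)$, with its own obstruction theory. Its virtual normal bundle is the sum of the two classes $R\Gamma(E^*\otimes F_\pm)$, each of rank zero. Since $h^{p-1}$ already has top degree, this locus contributes $J_K$.

The other fixed subsheaves have the form $E=E'\oplus E''$, with
$$E'\cong\mathcal O(j)\subset\mathcal V_L,\qquad E''\cong\mathcal O(-j)\subset F_\pm,\qquad j\ge1 .$$
They are automatically isotropic, and for each sign they form $S_j\times\mathbf P^{j-1}$.

For $K=k$ the fixed part of (5.1) has rank $r+j-1$, which is the dimension of this locus. So it gives the fundamental class. For $K>k$ the obstruction theory has the additional direct summand $H^1(E'^*\otimes\mathcal O(-1))^{2(K-k)}$. The virtual class is therefore
$$x^{2(K-k)j}\cap[S_j\times\mathbf P^{j-1}].$$

*Normal bundles.* Take the sign $+$. At a point of $\mathbf P^1$, the bundle $E'^*$ has first Chern class $x$. Let $y$ be the corresponding equivariant class for $E''^*$. Then $h=x+y$, and $y-t$ is the hyperplane class of $\mathbf P^{j-1}$. So integration over $\mathbf P^{j-1}$ is the residue at $y=t$ against $(y-t)^{-j}dy$.

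By Grothendieck–Riemann–Roch, $\operatorname{ch}R\Gamma(\mathcal V(j))=2kj-\tau$. The moving part of (5.1) consists of the following terms.

| term | Euler class |
|---|---|
| $R\Gamma(E''^*\otimes\mathcal W_K)$ | $y^{2Kj}\exp(-\tau/y)$ |
| $R\Gamma(E''^*\otimes F_-)$ | $(y+t)^j$ |
| $R\Gamma(E'^*\otimes(F_+\oplus F_-))$ | $(x^2-t^2)^{-j}$ |
| $-R\Gamma(E'^*\otimes E''\oplus E''^*\otimes E')$ | $-(x-y)^{-2}$ |
| $-R\Gamma(E^*\otimes E''^*\otimes\omega_{\mathbf P^1})$ | $(x+y)(2y)^{1-2j}$ |

Hence this fixed locus contributes
$$-\operatorname*{Res}_{y=t}\ \frac{2^{2j-1}\,dy}{y^{wj+1}}\int_{S_j}x^{2(K-k)j}(x-y)^2(x+y)^{p-2}\Big(\frac{x^2-t^2}{y^2-t^2}\Big)^j\exp(\tau/y).$$

*Residues.* By 5.3, for every polynomial $\Phi$,
$$\int_{S_j}\Phi(x)\exp(\tau/y)=2^{p-2j-1}\,[x^r]\,\Phi(x)(1+x/y)^p .$$
After the substitution $x=uy$, the contribution becomes $-2^{p-2}\operatorname{Res}_{y=t}G_j(y)\,dy/y$, where
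$$G_j(y)=[u^{p-wj}]\ (1-u)^2(1+u)^{2p-2}\Big(\frac{u^2y^2-t^2}{y^2-t^2}\Big)^j .$$

The sign $-$ gives the same expression with the residue taken at $y=-t$. The only other poles are at $0$ and $\infty$. So the two contributions add up to
$$2^{p-2}\big(G_j(0)-G_j(\infty)\big)=2^{p-2}\big(c_{p-wj}-c_{p-(w+2)j}\big).$$
This also holds when $S_j$ is empty. Summing over $j$ gives $J_{K+1}-J_K$, which proves the statement. ∎

## 6. Conclusion

*Proof of Theorem A.* Combine 2.3(ii), 3.3 and 3.4. ∎

*Proof of Theorem B.* By [HT],
$$D(g)=\prod_{l=0}^{g-4}\binom{g+l}{2l+3}\Big/\binom{2l+1}{l}.$$
Thus $D(3)=1$ and $D(g+1)/D(g)=4(2g-3)/g$. It follows that $D(g)=2^{g-3}\operatorname{Cat}(g-2)$.

Let $f$ be general of degree $k\ge4$, and put $w=2k-2$. By 5.2 and 5.4, for every $\eta$,
$$\deg\gamma=2^{g-3}\Big(1+\operatorname{Cat}(p-1)-\sum_{j\ge1}c_{p-wj}\Big).$$

We have $c_{p-l}=c_{p+l}$ and $c_p=-2\operatorname{Cat}(p-1)$. Averaging $u^{-p}(1-u)^2(1+u)^{2p-2}$ over the $w$-th roots of unity gives
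$$\operatorname{Cat}(p-1)-\sum_{j\ge1}c_{p-wj}=-\frac12\sum_{j\in\mathbf Z}c_{p+wj}=\frac2w\sum_{l=1}^{w-1}\sin^2\frac{l\pi}w\Big(2\cos\frac{l\pi}w\Big)^{2p-2}.$$

The path with $w-1$ vertices has eigenvalues $2\cos(l\pi/w)$. Its unit eigenvectors have first entries $\sqrt{2/w}\,\sin(l\pi/w)$. So the last sum counts the closed walks of length $2p-2$ from an end vertex, and their number is $\operatorname{Cat}_{\le2k-4}(g-2)$. This proves the equality.

Every covering of a curve of gonality at most $k$ is a specialization of the coverings just treated. The degree of the Gauss map is lower semicontinuous on the moduli space of principally polarized abelian varieties ([CK]). This proves the inequality. ∎

## 7. References

[AC] E. Arbarello, M. Cornalba, *Su una congettura di Petri*, Comment. Math. Helv. 56 (1981).

[ACG] E. Arbarello, M. Cornalba, P. Griffiths, *Geometry of Algebraic Curves II*, Springer (2011).

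[ACGH] E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, *Geometry of Algebraic Curves I*, Springer (1985).

[B] A. Beauville, *Sous-variétés spéciales des variétés de Prym*, Compositio Math. 45 (1982).

[BF] K. Behrend, B. Fantechi, *The intrinsic normal cone*, Invent. Math. 128 (1997).

[CGS] G. Codogni, S. Grushevsky, E. Sernesi, *The degree of the Gauss map of the theta divisor*, Algebra Number Theory 11 (2017).

[CK] G. Codogni, T. Krämer, *Semicontinuity of Gauss maps and the Schottky problem*, Math. Ann. 382 (2022).

[DL] S. D'Evangelista, M. Lelli-Chiesa, *Double covers of curves on Nikulin surfaces*, arXiv:2305.06128.

[DP] C. De Concini, P. Pragacz, *On the class of Brill–Noether loci for Prym varieties*, Math. Ann. 302 (1995).

[EG] D. Edidin, W. Graham, *Equivariant intersection theory*, Invent. Math. 131 (1998).

[F] W. Fulton, *Intersection Theory*, 2nd ed., Springer (1998).

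[FGSV] G. Farkas, S. Grushevsky, R. Salvati Manni, A. Verra, *Singularities of theta divisors and the geometry of $\mathcal A_5$*, J. Eur. Math. Soc. 16 (2014).

[G1] A. Grothendieck, *Sur la classification des fibrés holomorphes sur la sphère de Riemann*, Amer. J. Math. 79 (1957).

[G2] A. Grothendieck, *SGA 2*, North-Holland (1968).

[GP] T. Graber, R. Pandharipande, *Localization of virtual classes*, Invent. Math. 135 (1999).

[HT] J. Harris, L. Tu, *On symmetric and skew-symmetric determinantal varieties*, Topology 23 (1984).

[J] D. Jensen, *Prym–Brill–Noether theory for general covers*, arXiv:2607.01173.

[KLV] A. L. Knutsen, M. Lelli-Chiesa, A. Verra, *Half Nikulin surfaces and moduli of Prym curves*, J. Inst. Math. Jussieu 20 (2021), arXiv:1708.07339.

[M1] D. Mumford, *Theta characteristics of an algebraic curve*, Ann. Sci. École Norm. Sup. 4 (1971).

[M2] D. Mumford, *Prym varieties I*, in Contributions to Analysis, Academic Press (1974).

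[MO] A. Marian, D. Oprea, *Virtual intersections on the Quot scheme and Vafa–Intriligator formulas*, Duke Math. J. 136 (2007).

[P] C. Podelski, *The Gauss map for bielliptic Prym varieties*, arXiv:2311.13521.

[S] S. Sinha, *The virtual intersection theory of isotropic Quot schemes*, preprint (2021).

[SV] R. Smith, R. Varley, *A Riemann singularities theorem for Prym theta divisors, with applications*, Pacific J. Math. 201 (2001).

[TA] *Three approaches to pointed and ramified Hurwitz–Prym–Brill–Noether theory*, arXiv:2612.45882.

[V] A. Verra, *The degree of the Gauss map for a general Prym theta-divisor*, J. Algebraic Geom. 10 (2001), arXiv:math/9809067.

[vGS] B. van Geemen, A. Sarti, *Nikulin involutions on K3 surfaces*, Math. Z. 255 (2007).

[W] G. Welters, *A theorem of Gieseker–Petri type for Prym varieties*, Ann. Sci. École Norm. Sup. 18 (1985).

[We] R. Webb, *The moduli of sections has a canonical obstruction theory*, Forum Math. Sigma 10 (2022).
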